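\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}

\title{Induced cycles of all lengths and induced subdivisions\\ in graphs with small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Diskin, Lichev, Krivelevich and Markbreit found induced cycles of length $\Omega(n\log(d/\lambda)/d)$ in $(n,d,\lambda)$-graphs, and asked whether their result extends to jumbled graphs. We show that it does, and that small discrepancy already suffices. Suppose that $G$ has $n$ vertices and $|2e(X)-p|X|^2|\le\delta pn^2$ for every $X\subseteq V(G)$, where $p$ is bounded away from $1$. Let $q=1/(1-p)$. We prove that, as $\delta\to0$, the graph $G$ has an induced cycle of every length $\ell\ge3$ between $o(\log(1/p))$ and $(1-o(1))\log_q(1/\delta)$. The upper end is optimal up to an absolute constant factor.

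We also show that $G$ contains an induced copy of every sufficiently long subdivision of a bounded degree graph, subject to the same bound on the number of vertices. Consequently, for $p\le 1/2$, every graph with at most $c/(p\log(1/p))$ vertices and edges is an induced minor of $G$, where $c>0$ is an absolute constant.
\end{abstract}

\section{Introduction}

How much must we know about the distribution of the edges of a graph to find a long induced cycle? Density alone is no help, since a disjoint union of cliques has no induced cycle longer than a triangle. If the edges are spread evenly, how long a cycle is guaranteed, and can its length be chosen in advance?

Two standard notions describe an even distribution. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $\lambda$ in absolute value. Following Thomason~\cite{Tho}, a graph is \emph{$(p,\lambda)$-jumbled} if $|e(X)-p\binom{|X|}{2}|\le\lambda|X|$ for every vertex set $X$. We use the following weaker discrepancy condition (see, for example,~\cite{CG}), which says very little about small sets or individual vertices.

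\begin{defn}
An $n$-vertex graph $G$ is \emph{$(p,\delta)$-quasirandom} if $|2e(X)-p|X|^2|\le\delta pn^2$ for every $X\subseteq V(G)$.
\end{defn}

By the expander mixing lemma, an $(n,d,\lambda)$-graph is $(d/n,\lambda/d)$-quasirandom. An $n$-vertex $(p,\lambda)$-jumbled graph with $\lambda\ge1$ is $(p,3\lambda/(pn))$-quasirandom. Throughout, we write $q=1/(1-p)$, so that $\log_qx\sim p^{-1}\log x$ as $p\to0$.

Our results on induced cycles are in Section~\ref{sec:cycles}, and those on induced subdivisions and minors are in Section~\ref{sec:subs}.

\subsection{Discrepancy and induced cycle lengths}\label{sec:cycles}

In 1987, Frieze and Jackson~\cite{FJ} found induced cycles of linear length in random graphs with large constant average degree. Dragani\'c, Glock and Krivelevich~\cite{DGK} later showed that the longest induced cycle in $G(n,d/n)$ typically has length $(2+o_d(1))n\log d/d$. For deterministic graphs, Dragani\'c and Keevash~\cite{DK} found induced paths of length $\Omega(n/d)$ in sufficiently good spectral expanders.

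Recently, Diskin, Lichev, Krivelevich and Markbreit~\cite{DLKM} obtained induced cycles of length $\Omega(n\log(d/\lambda)/d)$ in $(n,d,\lambda)$-graphs in which $d/\lambda$ is at least a large constant. They left open whether this holds for more general families, and in particular for jumbled graphs~\cite[Section~5]{DLKM}. We prove it for quasirandom graphs, with control over the length of the cycle.

\begin{theorem}\label{thm:cycles}
For each $\eps>0$, there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $0<p\le1-\eps$. Every $(p,\delta)$-quasirandom graph has an induced cycle of each length $\ell\ge3$ with
\[
\eps\log(1/p)\le\ell\le(1-\eps)\log_q(1/\delta).
\]
\end{theorem}

This answers their question, as follows.

\begin{cor}
For each $\eps>0$, there is $K_0$ such that the following holds for $0<p\le1-\eps$ and $1\le\lambda\le pn/K_0$. Every $n$-vertex $(p,\lambda)$-jumbled graph has an induced cycle of each length $\ell\ge3$ with $\eps\log(1/p)\le\ell\le(1-\eps)\log_q(pn/\lambda)$.
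\end{cor}

The upper end in Theorem~\ref{thm:cycles} is optimal up to an absolute constant factor. Indeed, for large fixed $d$, the graph $G(n,d/n)$ is typically quasirandom with $\delta=O(d^{-1/2})$, and its longest induced cycle is given by the result of~\cite{DGK} above. Some lower bound on $\ell$ is also needed, as the Ramanujan graphs of~\cite{LPS} have girth of order $\log(1/p)/\log(1/\delta)$.

\subsection{Induced subdivisions and induced minors}\label{sec:subs}

A \emph{subdivision} of a graph replaces its edges by internally disjoint paths. Dragani\'c, Krivelevich and Nenadov~\cite{DKN} embedded long subdivisions in expanders by developing the tree embedding method of Friedman and Pippenger~\cite{FP}. Gir\~ao and Hurley~\cite{GH} gave an induced form of that method for graphs whose small subgraphs are very sparse, and Javadi, Kohayakawa and Miralaei~\cite{JKM} studied induced long subdivisions in Ramsey theory.

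A quasirandom graph need not be locally sparse, and each of its vertices may lie in a large clique. Nevertheless, our construction can close many induced cycles at once, without reducing the total number of vertices.

\begin{theorem}\label{thm:subs}
For each $\eps>0$ and $\Delta\in\N$, there are $C,\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $0<p\le1-\eps$. Let $H$ be a subdivision of a graph $H_0$ with maximum degree at most $\Delta$. Suppose that every edge in a cycle of $H_0$ is replaced by a path of length at least $C\log(1/\delta)\log(1/p)$, and that $|H|\le(1-\eps)\log_q(1/\delta)$.

Then, every $(p,\delta)$-quasirandom graph contains an induced copy of $H$.
\end{theorem}

Krivelevich and Nenadov showed that every $n$-vertex expander contains, as a minor, each graph with at most $cn/\log n$ vertices and edges, where $c$ depends on the expansion (see~\cite{Kri}). Theorem~\ref{thm:subs} gives a counterpart for \emph{induced minors}, which are obtained using only vertex deletions and edge contractions.

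\begin{cor}\label{cor:minors}
There are $c,\delta>0$ such that, for $0<p\le1/2$, every $(p,\delta)$-quasirandom graph contains each graph $H$ with $|H|+e(H)\le c/(p\log(1/p))$ as an induced minor.
\end{cor}

For $(n,d,\lambda)$-graphs with $d$ fixed, this has the optimal order $n/\log n$. Such a graph has only $2^{O(n)}$ induced minors, while there are $k^{\Omega(k)}$ non-isomorphic graphs with at most $k$ vertices and edges.

\section{Structure and proof sketch}

We fix notation in Section~\ref{sec:not}, and in Section~\ref{sec:uniform} pass to an induced subgraph with a more convenient edge distribution. In Section~\ref{sec:main}, we state our main technical result and deduce the results above. Its proof is sketched in Section~\ref{sec:sketch}.

\subsection{Notation}\label{sec:not}

We write $|G|$ for the order of a graph $G$. For a vertex set $X$, let $N(X)$ be its external neighbourhood, let $N[X]=X\cup N(X)$, and let $e(X)=e(G[X])$. Let $e(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. For a non-negative function $\omega$ on $V(G)$, put $\omega(X)=\sum_{x\in X}\omega(x)$ and $\|\omega\|=\omega(V(G))$.

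A path in a graph is \emph{bare} if its internal vertices have degree $2$ in that graph. A \emph{rooted forest} has one root in each component. Logarithms without a base are natural. We use Chebyshev's inequality, Chernoff's bound and the symmetric local lemma in their standard forms~\cite{AS}.

\subsection{Uniform subgraphs}\label{sec:uniform}

\begin{defn}
Let $\lambda\ge1$. A graph $G$ is \emph{$(p,\lambda)$-uniform} if $|2e(X)-p|X|^2|\le\lambda|X|$ for every $X\subseteq V(G)$. For such a graph with $n$ vertices, we always write
\[
d=pn,\qquad K=d/\lambda,\qquad L=\log K,\qquad m=\lambda/p=n/K.
\]
\end{defn}

We assume that $K$ is large compared with all fixed parameters, and $o(1)$ terms tend to $0$ as $K\to\infty$. Discrepancy is known to give stronger pseudorandomness after some vertices are deleted (see~\cite{ACHKRS}). The following elementary form of this is enough for us.

\begin{lemma}\label{lem:clean}
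Let $0<\delta<1/40$. Every $(p,\delta)$-quasirandom graph has an induced $(p,\lambda)$-uniform subgraph, for some $\lambda$, with $1/(120\delta)\le K\le1/(60\delta)$.
\end{lemma}

\begin{proof}
Let the graph have $n$ vertices and adjacency matrix $A$. Put $Q(f)=f^{T}Af-p(\sum_xf(x))^2$ and $Q(X)=Q(\mathbf 1_X)$. For disjoint sets $Y$ and $Z$,
\[
|Q(\mathbf 1_Y-\mathbf 1_Z)|=|2Q(Y)+2Q(Z)-Q(Y\cup Z)|\le5\delta pn^2.
\]
Take a maximal family of disjoint sets $X_i$ with $|Q(X_i)|>20\delta pn|X_i|$, and consider those for which $Q(X_i)$ has a given sign. With independent uniform signs $\xi_i$, we have $\E\, Q(\sum_i\xi_i\mathbf 1_{X_i})=\sum_iQ(X_i)$. These sets therefore have total size at most $n/4$.

Deleting the whole family leaves at least $n/2$ vertices, all of whose subsets satisfy $|Q(X)|\le20\delta pn|X|$. As $\delta<1/40$, some edge remains. Testing the inequality on a vertex and on an edge gives $20\delta pn\ge\max\{p,|1-2p|\}\ge1/3$. We can thus take $\lambda=60\delta pn$.
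\end{proof}

In a $(p,\lambda)$-uniform graph, $2(e(X,Y)-p|X||Y|)=Q(X\cup Y)+Q(X\cap Y)-Q(X\setminus Y)-Q(Y\setminus X)$, and hence
\begin{equation}\label{eq:mix}
\big|e(X,Y)-p|X||Y|\big|\le\lambda(|X|+|Y|).
\end{equation}
In particular, any two sets with more than $2m$ vertices each are joined by an edge. We mostly use the following weighted consequence.

\begin{lemma}\label{lem:typical}
Let $G$ be $(p,\lambda)$-uniform, let $\omega:V(G)\to[0,z]$ with $z>0$, and let $t\ge2\lambda z$. At most $2\lambda\|\omega\|/t$ vertices $x$ satisfy $\omega(N(x))\ge p\|\omega\|+t$. The same bound holds for the vertices with $\omega(N(x))\le p\|\omega\|-t$.
\end{lemma}

\begin{proof}
Let $B$ be either set. Apply~\eqref{eq:mix} to $B$ and $\{u:\omega(u)>y\}$, and integrate over $y\in[0,z]$. This gives $t|B|\le\lambda z|B|+\lambda\|\omega\|\le t|B|/2+\lambda\|\omega\|$.
\end{proof}

\subsection{A common strengthening of Theorems~\ref{thm:cycles} and~\ref{thm:subs}}\label{sec:main}

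For sparse graphs, both theorems follow from the next result.

\begin{theorem}\label{thm:main}
For each $0<\eps<1$ and $\Delta\in\N$, there are $c,K_0>0$ such that the following holds. Let $G$ be $(p,\lambda)$-uniform with $K\ge K_0$ and $p<L^{-20}$. Let $H$ have maximum degree at most $\Delta$ and satisfy $p|H|\le\log(K/L^{100})$. Suppose that $H$ has $r\le c/(p\log(1/p))$ edge-disjoint bare paths, each of length at least $\eps\log(1/p)$, such that every cycle of $H$ contains one of them.

Then, $G$ contains an induced copy of $H$.
\end{theorem}

For denser graphs, the usual greedy embedding suffices. Recall that a graph is \emph{$2$-degenerate} if its vertices can be ordered so that each has at most two earlier neighbours.

\begin{lemma}\label{lem:dense}
Let $\eps>0$, and let $G$ be $(p,\lambda)$-uniform with $L^{-20}\le p\le1-\eps$ and $K$ sufficiently large in terms of $\eps$. Then, $G$ contains an induced copy of every $2$-degenerate graph $H$ with $|H|\le\log_q(K/L^{100})$.
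\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:cycles} and~\ref{thm:subs}]
Pass to the subgraph from Lemma~\ref{lem:clean}. For small $\delta$,
\[
(1-\eps)\log_q(1/\delta)\le\log_q(K/L^{100})\le p^{-1}\log(K/L^{100}).
\]
Cycles are $2$-degenerate. So are the graphs in Theorem~\ref{thm:subs} when $C$ is large, as each edge in a cycle of $H_0$ is then subdivided. Thus, Lemma~\ref{lem:dense} covers the case $p\ge L^{-20}$.

Suppose that $p<L^{-20}$. A cycle of length $\ell\ge\eps\log(1/p)$ has a bare path of length $\ell-1\ge(\eps/2)\log(1/p)$, so Theorem~\ref{thm:main} applies with $\eps/2$ and $r=1$. For Theorem~\ref{thm:subs}, use the paths replacing the edges in cycles of $H_0$. Their number is
\[
r\le\frac{2|H|}{C\log(1/\delta)\log(1/p)}\le\frac{2}{Cp\log(1/p)},
\]
so Theorem~\ref{thm:main} applies when $C$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minors}]
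Take $C$ and $\delta=\delta_0$ from Theorem~\ref{thm:subs} with $\eps=1/2$ and $\Delta=3$, and let $k=|H|+e(H)$. Replace each vertex $v$ of $H$ by a path with $\max\{1,\deg v\}$ vertices, and attach the edges at $v$ to different vertices of this path. The resulting graph has maximum degree at most $3$, at most $2k$ vertices and at most $3k$ edges.

Subdivide each edge to length $\ell=\lceil C\log(1/\delta)\log(1/p)\rceil$. For small $c$, the subdivision has at most $5k\ell\le\log(1/\delta)/(4p)\le\frac12\log_q(1/\delta)$ vertices. It therefore has an induced copy, and this copy contracts to $H$.
\end{proof}

\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

An embedded vertex makes about a $p$-fraction of the remaining vertices unusable. We can hope to continue until about $m=n/K$ usable vertices remain, which takes about $L/p$ steps. The difficulty is that a particular embedded vertex may lose all its usable neighbours before we have finished with it.

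\subsubsection{A locally sparse reservoir}

We set aside a set $S$ of $\Theta(1/p)$ vertices which induces a locally sparse graph with large bounded degrees. Inside $S$, an induced forest can always be extended, as long as it remains small. Each $v\in S$ also has a set $P_v$ of private neighbours, through which we can leave or enter $S$.

We cut the cycles of $H$ to get a forest, and split this forest into small pieces by removing a few junction vertices. The junctions are embedded in $S$, and we try to embed each piece outside $S$. If this fails, the piece is embedded in $S$ instead.

\subsubsection{Counting failures}

To keep most sets $P_v$ large, we block vertices whose use would shrink them too much. The blocking rule is chosen so that, during each of about $L^2$ phases, the set of free vertices only decreases. A piece which fails therefore cannot be embedded later in the same phase. If many vertices of $S$ have seen a failure, then their private neighbourhoods together form a large set. Uniformity lets us embed one of the failed pieces from this set, which is a contradiction.

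\subsubsection{Closing the cycles}

To join two embedded vertices, we grow a complete tree of a prescribed depth from each inside $S$, and find an edge between the private neighbourhoods of their leaves. We then delete all the new vertices except those on the resulting path. This is the rollback idea of~\cite{DKN}, and it lets one reservoir serve for all the cycles.

\subsubsection{What remains open}

We do not determine the best leading constant in Theorem~\ref{thm:cycles}. Our constant $1$ comes from stopping when Lemma~\ref{lem:typical} ceases to be useful. The factor $\log(1/\delta)$ in the path lengths in Theorem~\ref{thm:subs} comes from fitting the closing paths into $S$, and we do not know whether it is needed.

\section{Preliminary embedding results}

We first give two greedy embeddings and a way to split a forest. We then show how to grow induced forests in locally sparse graphs (Lemma~\ref{lem:extend}), and find the reservoir (Lemma~\ref{lem:reservoir}).

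\subsection{Greedy embeddings}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Note that $|H|\le L/p\le L^{21}$, and put $\eta=L^{-22}$. Embed $H$ in an order in which each vertex has at most two earlier neighbours. For each unembedded vertex $v$, let $C_v$ be the set of vertices with the required adjacencies and non-adjacencies to the images chosen so far. Embed the next vertex $u$ to an unused $x\in C_u$ such that
\[
\big||N(x)\cap C_v|-p|C_v|\big|\le\eta p|C_v|\qquad\text{for every later }v.
\]
While this is possible, every candidate set has size at least
\[
p^2(1-p)^{|H|}(1-\eta/\eps)^{|H|}n\ge mL^{60}/2.
\]
By Lemma~\ref{lem:typical}, each later vertex excludes at most $4m/\eta$ choices. In total, at most $4mL^{43}+|H|<mL^{60}/2$ choices are excluded, so the embedding can be completed.
\end{proof}

In the next lemma, it is important that the same root works for every tree.

\begin{lemma}\label{lem:small}
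Let $M\in\N$, and let $G$ be $(p,\lambda)$-uniform with $p\le1/(200M)$. Let $U_0,U_1,U_2\subseteq V(G)$ be disjoint sets, each of size at least $10^4M^2m$. Then, there is $x\in U_1$ with the following property.

Let $T$ be a rooted tree with at most $M$ vertices, in which at most one non-root vertex is marked. Then, $G$ has an induced copy of $T$ with root $x$, with any marked vertex in $U_2$, and with all other vertices in $U_0$.
\end{lemma}

\begin{proof}
We may assume that the three sets have the same size $y$. Put $f=py\ge10^4M^2\lambda$. First delete the vertices with more than $4f$ neighbours in $U_0\cup U_1\cup U_2$. By Lemma~\ref{lem:typical}, there are at most $6m$ of them. Then, repeatedly delete any vertex with fewer than $f/4$ neighbours in what remains of $U_0$, or in what remains of $U_2$.

Suppose that this second process deletes $\lceil y/4\rceil$ vertices, and stop it there. At least $y/2$ vertices remain in each set, so Lemma~\ref{lem:typical} shows that at most $16m<y/4$ vertices have so few neighbours, a contradiction. The process thus ends with a set $U$ which meets $U_1$. Take any $x\in U\cap U_1$.

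Embed $T$ in $U$, starting at $x$ and placing parents before children, so that any two images have at most $f/(16M)$ common neighbours in $U$. The image of the parent of the next vertex has at least $f/4$ neighbours in the required part of $U$. At most $M$ of these are used, and at most $f/16$ are adjacent to another image. For each image $x'$, we have $p|N(x')\cap U|\le f/(32M)$. By Lemma~\ref{lem:typical}, at most $256\lambda M$ vertices therefore have too many common neighbours with $x'$. As $M+f/16+256\lambda M^2<f/4$, a suitable vertex remains.
\end{proof}

\subsection{Splitting a forest}

We need the following version of a standard decomposition.

\begin{prop}\label{prop:split}
Let $T$ be a forest, $J_0\subseteq V(T)$ and $M\in\N$. There is a set $J\supseteq J_0$ with $|J|\le4(|J_0|+|T|/M)$ such that each component of $T-J$ has at most $M$ vertices and sends at most two edges to $J$. If it sends two, then they have different ends in the component.
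\end{prop}

\begin{proof}
Root $T$. Repeatedly choose a vertex with more than $M$ descendants, counting itself, which is as deep as possible. Record it and remove all its descendants. At most $|T|/M$ vertices are recorded. Let $J_1$ consist of these and $J_0$.

Obtain $J_2$ from $J_1$ by adding the vertices of degree at least $3$ in the union of all paths between vertices of $J_1$. Then $|J_2|\le2|J_1|$, and each component of $T-J_2$ sends at most two edges to $J_2$. At most $|J_2|$ components send two, as they correspond to the edges of a forest on $J_2$. Whenever the two edges have the same end in the component, add this end. The resulting set $J$ is as required.
\end{proof}

\subsection{Growing induced forests}\label{sec:grow}

Fix $k\in\N$, and let $D$ be sufficiently large in terms of $k$. In this subsection, $\Gamma$ is a graph satisfying the following for some $\sigma>0$.
\begin{enumerate}[label=\textbf{A\arabic*}]
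\item $\Gamma$ has girth at least $7$, and all its degrees lie in $[D/4,50D]$.\label{A1}
\item Every $X\subseteq V(\Gamma)$ with $|X|\le\sigma$ satisfies $e(X)\le11|X|/10$.\label{A2}
\end{enumerate}
The idea of reserving future children using a sparse orientation and the local lemma is due to Gir\~ao and Hurley~\cite{GH}. We give a self-contained version which also allows new roots and deletions (compare~\cite{JKM}).

An \emph{ear} of $Z\subseteq V(\Gamma)$ is a path of length between $2$ and $6$ which meets $Z$ exactly in its two ends. We call $Z$ \emph{closed} if it has no ear. Repeatedly adding ears to a set $X$ gives its smallest closed superset $\cl(X)$. We have
\begin{equation}\label{eq:closure}
|\cl(X)|\le12|X|\qquad\text{whenever }12|X|+5\le\sigma.
\end{equation}
Indeed, each ear adds at most five vertices, so adding $z$ vertices adds at least $6z/5$ edges. While $|X|+z\le\sigma$, property~\ref{A2} then gives $z\le11|X|$.

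Let $Z$ be closed. By the girth condition, a vertex at distance $i\in\{1,2,3\}$ from $Z$ has exactly one neighbour at distance $i-1$. If $i\le2$, then it has no neighbour at distance $i$.

\begin{defn}
Let $F\subseteq\Gamma$ be a rooted forest and let $Z=\cl(V(F))$. We call $F$ \emph{extendable} if there is an induced rooted forest $Y\supseteq F$ in $\Gamma[N[Z]]$ such that
\begin{itemize}
\item every root of $F$ is a root of $Y$, and
\item every vertex of $V(Y)\cap Z$ has at least $k$ children in $Y$.
\end{itemize}
A vertex is \emph{fresh} if its distance from $Z$ in $\Gamma$ is at least $7$.
\end{defn}

The empty forest is extendable, and every extendable forest is induced. Enlarging $F$ never creates fresh vertices.

\begin{lemma}\label{lem:extend}
Let $F$ be extendable, with $600D(|F|+1)\le\sigma$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item Deleting a vertex with no children leaves an extendable forest.
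\item Adding any fresh vertex as a new root gives an extendable forest.
\item If $x\in V(F)$ has fewer than $k$ children, then a child can be added to $x$ to give an extendable forest.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ and $Z$ be as in the definition, and let $Z'$ denote the closure of the vertex set of the new forest. For (i), restrict $Y$ to $N[Z']$, making any vertex which loses its parent a root. For (ii), if $w$ is the new root, then $Z'=Z\cup\{w\}$, and we add to $Y$ the star on $N[w]$.

For (iii), add to $F$ an unused child of $x$ in $Y$. Let $W=N[Z']\setminus N[Z]$. By~\eqref{eq:closure}, $|W|\le\sigma$, so $\Gamma[W]$ is $2$-degenerate by~\ref{A2}. Orient its edges so that every in-degree is at most $2$. Direct all edges between $N[Z]$ and $W$ towards $W$.

For $v\in Z'\setminus Z$, call an out-neighbour $u$ of $v$ \emph{useful} if $u$ has no neighbour in $N[Z]\setminus\{v\}$. If $v$ has distance $1$ from $Z$, then all but one of its neighbours are useful. Otherwise, $v$ has at most one neighbour within distance $2$ of $Z$, and at most two in-neighbours in $W$. In either case, $v$ has at least $D/4-3$ useful neighbours.

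Select each vertex of $W$ independently with probability $1/2$. Say that $v$ \emph{claims} a useful neighbour $u$ if $u$ is selected and no in-neighbour of $u$ in $W\setminus\{v\}$ is selected. This has probability at least $1/8$. For fixed $v$, these events are independent by the girth condition. By Chernoff's bound, $v$ claims fewer than $k$ vertices with probability at most $e^{-D/300}$. This event depends only on the choices within distance $2$ of $v$. As $e(50D+1)^4e^{-D/300}<1$, the local lemma gives a selection in which every $v\in Z'\setminus Z$ claims at least $k$ vertices.

Start with $V(Y)$ and, whenever a vertex $v\in Z'\setminus Z$ is present, add all the vertices that it claims as its children. Every added vertex is selected. Thus, each added vertex has exactly one in-neighbour in the final set, namely its parent. Every edge in this set which meets an added vertex is directed into an added vertex, and so joins that vertex to its parent. The final set therefore induces the required rooted forest.
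\end{proof}

\subsection{Finding a reservoir}

\begin{lemma}\label{lem:reservoir}
For each $D\ge5000$, there is $\gamma>0$ such that the following holds. Let $G$ be $(p,\lambda)$-uniform with $p<L^{-20}$ and $K$ sufficiently large. Then, there is $S\subseteq V(G)$ such that $\Gamma=G[S]$ satisfies \ref{A1} and \ref{A2} with $\sigma=\gamma/p$, and the following hold.
\begin{enumerate}[label=\textbf{\textup{B\arabic*}}]
\item $1/p\le|S|\le2D/p$.\label{B1}
\item For each $v\in S$, at least $\gamma d$ vertices $u\notin S$ satisfy $N(u)\cap S=\{v\}$.\label{B2}
\item At least $|S|\lceil\gamma d\rceil$ vertices lie outside $N[S]$.\label{B3}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=1/(10^7D)$, and let $\gamma\le e^{-3D}/(10D)$ be sufficiently small. Let $G_0$ be induced by the vertices of degree at most $2d$. By Lemma~\ref{lem:typical}, $|G_0|\ge n-2m$, and at most $5m$ vertices of $G_0$ have degree below $d/2$ in $G_0$. Also, $e(G_0)=(1/2+o(1))dn$. All neighbourhoods in this proof are taken in $G_0$. By~\eqref{eq:mix},
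\begin{equation}\label{eq:local}
e(X,Y)=o(d^2)\qquad\text{whenever }|X|,|Y|\le2d+1.
\end{equation}

Form $S_0$ by including each vertex of $G_0$ independently with probability $\rho=D/d$. A neighbour $u$ of $v\in S_0$ is \emph{private} if $N[u]\cap S_0=\{v\}$. A non-empty set $X\subseteq S_0$ is \emph{crowded} if $|X|\le\gamma/p$, the graph $G[X]$ is connected, and $G[S_0\cap N(X)]$ has a matching with at least $\tau|X|$ edges. Call $v\in S_0$ \emph{bad} if it lies in a crowded set, lies in a cycle of length at most $6$ in $G[S_0]$, or has fewer than $\gamma d$ private neighbours.

\begin{claim}\label{cl:bad}
The expected number of bad vertices is at most $1/p$. Furthermore, with probability $1-o(1)$, we have $|S_0|\le2D/p$ and $|V(G_0)\setminus N[S_0]|\ge e^{-3D}n/2$.
\end{claim}

\begin{poc}
As $G_0$ has maximum degree at most $2d$, the standard count of rooted subtrees shows that it has at most $n(2ed)^{j-1}$ connected sets of size $j$. For such a set $X$ with $j\le\gamma/p$, uniformity gives
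\[
e(N(X))\le2pd^2j^2+\lambda dj\le3\gamma d^2j.
\]
Let $t=\lceil\tau j\rceil$. Given that $X\subseteq S_0$, the probability that $X$ is crowded is at most $(3\gamma D^2j)^t/t!\le(3e\gamma D^2/\tau)^{\tau j}$. For small $\gamma$, the expected number of vertices in crowded sets is therefore at most
\[
\frac1p\sum_{j\ge1}j(2eD)^j(3e\gamma D^2/\tau)^{\tau j}\le\frac1{2p}.
\]

For $3\le j\le6$, specify a $j$-cycle by a path with $j-2$ vertices and an edge between the neighbourhoods of its ends. By~\eqref{eq:local}, $G_0$ has $o(nd^{j-1})$ such cycles. The expected number in $G[S_0]$ is thus $o(1/p)$.

A set of at most $2d+1$ vertices avoids $S_0$ with probability at least $e^{-3D}$. The events that $X$ and $Y$ avoid $S_0$ have covariance at most $\rho|X\cap Y|$. Condition on $v\in S_0$, where $|N(v)|\ge d/2$. The number of private neighbours of $v$ has mean at least $e^{-3D}d/2$ and, by~\eqref{eq:local}, variance at most
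\[
\rho\sum_{u,u'\in N(v)}|N[u]\cap N[u']|\le\rho\sum_{u\in N(v)}\big(e(N[u],N(v))+2d\big)=o(d^2).
\]
By Chebyshev's inequality, the expected number of vertices of $S_0$ with too few private neighbours is at most $5\rho m+o(\rho n)=o(1/p)$. This proves the first statement.

Similarly, $|V(G_0)\setminus N[S_0]|$ has mean at least $(1-o(1))e^{-3D}n$ and variance at most $\rho n(2d+1)^2=o(n^2)$. The size of $S_0$ is binomial with mean at most $D/p$. Chebyshev's inequality gives the second statement.
\end{poc}

Obtain $S_1$ from $S_0$ by deleting all bad vertices and all vertices of degree above $50D$ in $G[S_0]$.

\begin{claim}\label{cl:sparse}
Every $Y\subseteq S_1$ with $|Y|\le\gamma/p$ satisfies $e(Y)\le11|Y|/10$.
\end{claim}

\begin{poc}
Suppose that $Y$ does not. Form $Y'$ by deleting each vertex of $Y$ independently with probability $1/50$. Then $\E(e(Y')-|Y'|)\ge|Y|/20$. On average, therefore, at least $|Y|/20$ edges lie in cycles of $G[Y']$.

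For an edge $ab$ of $G[Y]$, let $E_{ab}$ be the event that some component of $G[Y'\setminus\{a,b\}]$ contains a neighbour of $a$ and a neighbour of $b$. This holds whenever $ab$ lies in a cycle of $G[Y']$, and is independent of the choices at $a$ and $b$. Hence the expected number of edges $ab$ for which $E_{ab}$ holds and $a,b\notin Y'$ is at least $|Y|/50000$.

For some outcome, then, $G[Y']$ has a component with vertex set $X$ such that $Y\cap N(X)$ spans at least $|X|/50000$ edges. As $G[Y]$ has maximum degree at most $50D$, these edges contain a matching of size at least $\tau|X|$. Thus $X$ is crowded, contradicting $X\subseteq S_1$.
\end{poc}

The degree of a vertex in $G[S_0]$ has second moment at most $6D^2$. The expected number of edges meeting vertices of degree above $50D$ is therefore at most $\rho n\cdot6D^2/(50D)\le D^2/(8p)$. By Claim~\ref{cl:bad}, deleting the other bad vertices removes at most $50D/p\le D^2/(100p)$ edges on average. Thus, $\xi=e(S_1)-D|S_0|/4$ satisfies
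\[
\E\xi\ge\Big(\frac12-\frac18-\frac1{100}-\frac14-o(1)\Big)\frac{D^2}p\ge\frac{D^2}{10p}.
\]
Since $|\xi|\le25D|S_0|$ and $\E|S_0|^2=O(p^{-2})$, an event of probability $o(1)$ contributes only $o(1/p)$ to this expectation. We can therefore fix an outcome with $\xi\ge D^2/(11p)$ which satisfies the second statement of Claim~\ref{cl:bad}.

Repeatedly delete vertices of degree below $D/4$ from $G[S_1]$, and let $S$ be the set that remains. Then $e(S)-D|S|/4\ge\xi$, so $|S|\ge\xi/(25D)\ge1/p$. Properties \ref{A1}, \ref{B1} and \ref{B2} now hold by construction, and \ref{A2} holds by Claim~\ref{cl:sparse}. Finally, $|S|\lceil\gamma d\rceil\le4D\gamma n\le e^{-3D}n/2$, which gives~\ref{B3}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $b=\lceil e^{2/\eps}\rceil$ and $k=\Delta+b$. Choose $D\ge5000$ large enough for Lemma~\ref{lem:extend}, and take $\gamma$ from Lemma~\ref{lem:reservoir}. Choose $c>0$ sufficiently small in terms of these constants, and then $K_0$ sufficiently large.

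Let $S$ be given by Lemma~\ref{lem:reservoir}, and put
\[
s=|S|,\qquad M=\lceil L^2\rceil,\qquad h=\lceil\log_b(s/L^2)\rceil.
\]
By~\ref{B1}, we have $s\ge L^{20}$ and $2h+8\le2\log_b(1/p)\le\eps\log(1/p)$. In particular,
\begin{equation}\label{eq:r}
(2h+8)r\le cs.
\end{equation}

We will maintain an extendable forest $F$ in $\Gamma=G[S]$, initially empty, with $|F|\le2cs$. As $c$ is small, Lemma~\ref{lem:extend} applies to any such forest. Moreover, by~\eqref{eq:closure}, all but at most $12|F|(50D+1)^6\le s/4$ vertices of $S$ are fresh.

In Section~\ref{sec:rules}, we give the rules for using vertices outside $S$. We embed most of $H$ in Section~\ref{sec:forest}, and close its cycles in Section~\ref{sec:close}.

\subsection{Keeping the private neighbourhoods large}\label{sec:rules}

For each $v\in S$, let $P_v$ be the set of vertices in~\ref{B2}. Take a set $I$ of $s$ further indices and, using~\ref{B3}, disjoint sets $P_i\subseteq V(G)\setminus N[S]$, $i\in I$, of size at least $\gamma d$. These $2s$ sets are pairwise disjoint. Initially, all their indices are \emph{live}.

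We use at most $|H|$ vertices from these sets, in phases $j=0,1,\ldots$. Phase $j$ has parameters
\[
\Omega_j=\frac{2s}{\gamma d}\Big(1+\frac1L+\frac{10}{L^2}\Big)^j
\qquad\text{and}\qquad
a_j=\frac{s}{L^5\Omega_j}.
\]
At its start, trim each live set $P_i$ to size $\lceil L^8a_j\rceil$ if it is larger, and record the resulting set as $P_i^*$. Put $\omega(u)=|P_i|^{-2}$ for each live $i$ and each $u\in P_i$. Put $\omega(u)=0$ for all other vertices.

During the phase, a vertex $x$ is \emph{blocked} if at least one of the following holds.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item $|N[x]\cap P_i^*|>a_j/L^4$ for some $i$ which was live at the start of the phase.\label{C1}
\item $\omega(N[x])>(1+5/L)p\Omega_j$.\label{C2}
\end{enumerate}
A vertex is \emph{free} if it lies in a live set $P_i$ and is not blocked. To \emph{occupy} a set $X$ of at most $M$ free vertices, we do the following.
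\begin{itemize}
\item Remove $N[X]$ from every live set $P_i$.
\item Declare $i$ \emph{dead} if now $|P_i|<a_j$. Its set is never changed or used again.
\item For each index $i$ which is still live, reset $\omega(u)=|P_i|^{-2}$ for every $u\in P_i$. Leave all other values of $\omega$ unchanged.
\end{itemize}
The phase ends once at least $1/(Lp)$ vertices have been occupied in it.

Removed vertices keep their weights until the end of the phase. Thus $\omega$ never decreases during a phase, and so \emph{the set of free vertices only decreases during a phase}.

Any phase $j$ which is reached satisfies $j\le Lp|H|\le L^2$. Hence $\Omega_j\le e^{p|H|+10}\Omega_0\le e^{10}\Omega_0K/L^{100}$, and
\begin{equation}\label{eq:a}
a_j\ge\frac{\gamma dL^{95}}{2e^{10}K}\ge\lambda L^{94}.
\end{equation}
As $a_0\le\gamma d$ and $a_j$ decreases with $j$, every live set has size at least $a_j$ in phase $j$. In particular, $\omega\le a_j^{-2}$.

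\begin{claim}\label{cl:potential}
Throughout phase $j$, we have $\|\omega\|\le(1+3/L)\Omega_j$. Over all phases, at most $3s/L^3$ indices die.
\end{claim}

\begin{poc}
Let $\Phi=\sum_i1/|P_i|$, where the sum is over the indices which are live at the start of phase $j$. We show by induction that $\Phi\le\Omega_j$ before the trimming. This holds for $j=0$. Trimming adds at most $2s/(L^8a_j)=2\Omega_j/L^3$ to $\Phi$, and immediately afterwards $\|\omega\|=\Phi$.

Suppose that occupying $X$ changes the size of a live set $P_i$ from $y_i$ to $y_i'$. As no vertex of $X$ satisfies~\ref{C1}, we have $y_i-y_i'\le Ma_j/L^4\le y_i/L$. As none satisfies~\ref{C2}, the increase in $\Phi$ is
\[
\sum_i\frac{y_i-y_i'}{y_iy_i'}\le\frac{\omega(N[X])}{1-1/L}\le\Big(1+\frac7L\Big)|X|p\Omega_j.
\]
At most $1/(Lp)+M$ vertices are occupied in the phase, and $pM\le L^{-2}$. The total increase in $\Phi$ after the trimming is therefore at most $(1/L+9/L^2)\Omega_j$. Thus $\Phi\le\Omega_{j+1}$ throughout the phase, which completes the induction.

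Resetting the weights on $P_i$ increases $\|\omega\|$ by
\[
y_i'\Big(\frac1{(y_i')^2}-\frac1{y_i^2}\Big)\le2\Big(\frac1{y_i'}-\frac1{y_i}\Big).
\]
Hence $\|\omega\|\le(1+2/L^3+2/L+18/L^2)\Omega_j\le(1+3/L)\Omega_j$.

Each index which dies in the phase contributes more than $1/a_j$ to $\Phi$. There are thus at most $2\Omega_ja_j=2s/L^5$ such indices. Summing over at most $L^2+1$ phases proves the claim.
\end{poc}

\begin{claim}\label{cl:free}
At any time, any collection of at least $s/L^5$ live sets contains at least $mL^{88}$ free vertices in total.
\end{claim}

\begin{poc}
Write $a=a_j$ and $\Omega=\Omega_j$. We have $|P_i^*|\le2L^8a$ and $p<L^{-20}$. A vertex $x$ satisfying~\ref{C1} for $i$ therefore has
\[
|N(x)\cap P_i^*|\ge p|P_i^*|+a/(2L^4).
\]
By~\eqref{eq:a} and Lemma~\ref{lem:typical}, there are at most $8\lambda L^{12}$ such vertices for each $i$. By~\ref{B1}, there are at most $32DmL^{12}$ altogether.

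Next, \ref{B1} and~\eqref{eq:a} give $p\Omega/L\ge1/(L^6a)\ge2\lambda/a^2$. As $\omega(x)\le a^{-2}$, Claim~\ref{cl:potential} shows that a vertex $x$ satisfying~\ref{C2} has
\[
\omega(N(x))\ge(1+4/L)p\Omega\ge p\|\omega\|+p\Omega/L.
\]
By Lemma~\ref{lem:typical}, there are at most $4mL$ such vertices.

Thus, at most $mL^{13}$ vertices are blocked. The given sets have total size at least $sa/L^5\ge mL^{89}$, and the claim follows.
\end{poc}

\subsection{Embedding all but the closing paths}\label{sec:forest}

In each of the $r$ given bare paths, choose a subpath of length $2h+3$. We call these the \emph{closing paths}. Deleting their internal vertices from $H$ leaves a forest $T$. Apply Proposition~\ref{prop:split}, with $J_0$ the set of their ends, to obtain $J$ with
\begin{equation}\label{eq:J}
|J|\le8r+4|H|/M\le8r+4s/L.
\end{equation}

Call the components of $T-J$ \emph{pieces}. Root each component of $T$ which meets $J$ at a vertex of $J$. A piece in such a component has a root, whose parent lies in $J$. At most one of its vertices has a child in $J$. If there is such a vertex, then it is not the root of the piece and has only one such child, and we mark it.

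We embed $T$, placing parents before children, and maintain the following.
\begin{enumerate}[label=\textbf{D\arabic*}]
\item The images form an induced copy of the embedded part of $H$.\label{D1}
\item The images in $S$ form the extendable forest $F$. They include the images of all embedded vertices of $J$.\label{D2}
\item The images outside $S$ are exactly the occupied vertices. All their neighbours in $S$ lie in $F$.\label{D3}
\end{enumerate}
Note that a free vertex is not occupied and has no occupied neighbour. A free vertex in $P_i$ has no neighbour in $S$ if $i\in I$, and has only the neighbour $i$ in $S$ if $i\in S$.

A root of $T$ in $J$ is embedded to a fresh vertex by Lemma~\ref{lem:extend}(ii). A vertex of $J$ whose parent is embedded in $S$ is added by Lemma~\ref{lem:extend}(iii).

A piece with no neighbour in $J$ is embedded as an induced tree on free vertices of the sets $P_i$, $i\in I$, and its image is occupied. This is possible by Lemma~\ref{lem:small}, since Claims~\ref{cl:potential} and~\ref{cl:free} give at least $mL^{88}$ such vertices, which we may split into three parts.

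Now consider a piece whose root has its parent embedded to $v\in S$. We look for an induced copy of the piece on free vertices such that
\begin{itemize}
\item the root lies in $P_v$,
\item the marked vertex, if there is one, lies in $P_w$ for some fresh $w\in S$, and
\item all other vertices lie in $\bigcup_{i\in I}P_i$.
\end{itemize}
If there is such a copy, we occupy it. If the piece has a marked vertex, we also embed its child in $J$ to $w$, which becomes a new root of $F$. If there is no such copy, we say that $v$ \emph{fails}, and embed the whole piece in $S$ by Lemma~\ref{lem:extend}(iii). Each of these operations preserves \ref{D1}--\ref{D3}.

\begin{claim}\label{cl:fail}
While $|F|\le2cs$, at most $5s/L^3$ different vertices fail.
\end{claim}

\begin{poc}
We first show that, at any time, fewer than $s/L^5$ live vertices have failed in the current phase. Suppose otherwise. Let $U_1$ consist of the free vertices in the sets $P_v$ for these vertices $v$. Let $U_2$ consist of the free vertices in the sets $P_w$ with $w$ fresh, and let $U_0$ consist of those in the sets $P_i$ with $i\in I$.

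These three sets are disjoint, as a failed vertex lies in $F$ and is not fresh. At least $3s/4$ vertices are fresh, so Claims~\ref{cl:potential} and~\ref{cl:free} show that each set has size at least $mL^{88}$. Take $x\in U_1$ from Lemma~\ref{lem:small}, say with $x\in P_v$.

Consider a piece for which $v$ failed in this phase. By the choice of $x$, this piece now has a copy of the required kind. Every vertex which is now free was free when the piece was considered, and every vertex which is now fresh was fresh then. The copy was therefore available at that time, a contradiction.

Consequently, all but at most $s/L^5$ of the vertices which fail in a phase are dead by its end. By Claim~\ref{cl:potential}, at most $3s/L^3+(L^2+1)s/L^5\le5s/L^3$ vertices fail in total.
\end{poc}

Each failed vertex causes at most $\Delta$ pieces to be embedded in $S$. By~\eqref{eq:J} and Claim~\ref{cl:fail}, as long as $|F|\le2cs$ we have
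\begin{equation}\label{eq:F}
|F|\le|J|+5\Delta Ms/L^3\le8r+o(s).
\end{equation}
By~\eqref{eq:r}, this is at most $cs+o(s)$. A single operation adds at most $M=o(s)$ vertices to $F$, so the bound $2cs$ is never reached. We therefore embed all of $T$.

\subsection{Closing the cycles}\label{sec:close}

We add the closing paths one at a time. Consider one of them, and let $u,u'\in V(F)$ be the images of its ends. Each has at most $\Delta$ children in $F$. By Lemma~\ref{lem:extend}(iii), we can grow a complete $b$-ary tree of depth $h$ below each of $u$ and $u'$. This adds at most $4b^h\le4bs/L^2=o(s)$ vertices to $F$.

Each of the two trees has at least $s/L^2$ leaves. By Claim~\ref{cl:potential}, at least $s/L^5$ of these are live. By Claim~\ref{cl:free}, the sets $P_w$ indexed by the leaves of either tree contain more than $2m$ free vertices. Thus, by~\eqref{eq:mix}, there are leaves $w$ and $w'$, one from each tree, and adjacent free vertices $x\in P_w$ and $x'\in P_{w'}$.

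Occupy $\{x,x'\}$. By Lemma~\ref{lem:extend}(i), delete all the new vertices of $F$ except those on the paths from $u$ to $w$ and from $u'$ to $w'$. Together with $wxx'w'$, these form a $u,u'$-path of length $2h+3$.

No other edge joins a new image to any image. Indeed, $F$ is induced, and its new vertices have no previously occupied neighbour by~\ref{D3}. The vertices $x$ and $x'$ have no previously occupied neighbour either, and their only neighbours in $S$ are $w$ and $w'$, respectively. Hence \ref{D1}--\ref{D3} still hold.

Each closing path leaves $2h$ new vertices in $F$. By~\eqref{eq:r} and~\eqref{eq:F}, at all times
\[
|F|\le(2h+8)r+o(s)\le2cs,
\]
which justifies every use of Lemma~\ref{lem:extend}. Once all $r$ closing paths have been added, \ref{D1} gives an induced copy of $H$. This proves Theorem~\ref{thm:main}.\qed

\end{document}
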